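\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\lto}{\longrightarrow}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\NS}{\operatorname{NS}}
\newenvironment{result}[1]{\par\medskip\noindent{\bf (#1)}\ \itshape}{\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large \bf Riemann Conditions and Holomorphic Bundles\\[2mm]
on Noncommutative Tori}

\vspace{10mm}

{\bf Abstract}

\vspace{5mm}

\parbox{125mm}{We prove Riemann conditions for arbitrary holomorphic
bundles on a noncommutative complex torus, with no restriction on the
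curvature, the dimension or the deformation parameter. A bundle with
theta vectors for every flat twist exists if and only if the parameter
is the sum of a rational form and the imaginary part of a positive
Hermitian form. We then find the exact bound for the positivity of a
holomorphic bundle, and we classify all holomorphic bundles on a generic
torus, which proves a conjecture of Mathai and Rosenberg on meromorphic
functions. Finally, we express the conditions by A-branes on a mirror
torus.}
\end{center}

\pagebreak

\section{Introduction}

The subject of this paper is the relation between theta vectors, Riemann
conditions and mirror duality on noncommutative complex tori of any
dimension.

Holomorphic bundles and theta vectors on noncommutative tori were
introduced by A. Schwarz \cite{Sch}, who computed them for the
Heisenberg modules of \cite{Ri}. E. Kim and H. Kim \cite{KK0,KK}
identified the existence of a theta vector in such a module with a
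noncommutative form of the Riemann conditions. In \cite{KK} they matched
these conditions, for a constant curvature in block form, with the
Lagrangian property of a linear subspace on the mirror side. Such
results test a given connection of constant curvature. The classical
theorem says more, since it shows that a torus which violates the
conditions lacks theta functions altogether. V. Mathai and J. Rosenberg
\cite{MR} proved the Riemann--Roch and Hodge theorems for general
holomorphic bundles, and gave analogues of Riemann's criterion which
they describe as still imperfect. In Section 3 we obtain a necessary and
sufficient condition covering all holomorphic bundles. Some bundle has
theta vectors for every flat twist exactly when the deformation
parameter is $\theta=N+\im H$, with $N$ rational and $H$ a positive
definite Hermitian form. The sufficiency is essentially the computation
of \cite{Sch,KK0,KK}, and the necessity is what we add. We also show
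that no holomorphic bundle is more positive than the Heisenberg modules
are, and we determine the tori which carry bundles of arbitrarily large
curvature.

In complex dimension one, every holomorphic bundle is a successive
extension of bundles of constant curvature, see \cite{PS} and
\cite{Pol}. In higher dimension, a Fourier--Mukai duality with a gerbe
on the dual torus was found for formal deformations in \cite{BBP}. Its
non-formal version was proposed in \cite{Bl} and has recently been
proved by P. Antweiler and J. Block \cite{AB}. This is an equivalence of
derived categories, and by itself it does not say which objects are
bundles or which of them are positive. As for bundles, \cite{MR} gives a
torus of dimension two on which the constant curvature connections of
the non-free standard modules all fail to be holomorphic. It is
conjectured there that one can even exclude all nontrivial meromorphic
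functions. In Section 4 we show that on a generic noncommutative complex
torus every holomorphic bundle is a free module with a constant
connection, and we deduce this conjecture. The classification is the one
suggested by \cite{AB}, but our proof is direct and does not use that
equivalence. In the other direction, we show that a curve in the dual
torus produces a bundle of a different kind for every $\theta$.

Generalized complex geometry \cite{Gual} treats Lagrangian submanifolds
and the coisotropic branes of \cite{KO} on the same footing. Its
relevance to noncommutative tori was explained by A. Kapustin
\cite{Kap}, and derived categories of generalized complex tori are
studied in \cite{ACHRW}. Deformations of line bundles and their mirror
descriptions are studied in \cite{Kaj} and \cite{Kob}. In Section 5 we
use this language to extend the symplectic Riemann conditions of
\cite{KK} from Heisenberg modules to all holomorphic bundles. The main
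results are the statements (A)--(E) below.

\section{Theta vectors on noncommutative complex tori}

This section fixes the notation and proves two facts about the
cohomology of a holomorphic bundle under flat twists. It is computed
locally by a finite complex, and it cannot vanish for all twists.

Let $V=\C^g$, with coordinates $z_1,\dots,z_g$ and the usual norm. Let
$\Gamma\subset V$ be a lattice and let $\theta$ be a real alternating
form on $V$. The algebra $A=A_\theta$ consists of the series
$\sum_{m\in\Gamma}c_mU_m$ with rapidly decreasing coefficients. Its
product and its antiholomorphic derivations are given by
\begin{equation}\label{alg}
U_mU_n=e^{\pi i\theta(m,n)}U_{m+n},\qquad \delta_aU_m=m_aU_m,
\end{equation}
where $m_a=z_a(m)$. Every noncommutative complex torus in the sense of
\cite{Sch,KK} has this form. Indeed, its Lie algebra $W$ is the real
dual of $V$, and a basis of $W^{0,1}$ provides the coordinates $z_a$.
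The complex torus $X=V/\Gamma$ is dual to the underlying commutative
torus. We identify $H^2(X,\R)$ with the alternating forms on $V$, and we
call a form rational if it takes rational values on $\Gamma$. Recall
that matrix algebras over $A$ are closed under holomorphic functional
calculus \cite{Co}.

A {\it holomorphic bundle} is a finitely generated projective left
$A$-module $\E$ with commuting $\C$-linear operators $D_1,\dots,D_g$
such that $D_a(ue)=\delta_a(u)e+uD_ae$. In particular,
\begin{equation}\label{cov}
D_aU_m=U_m(D_a+m_a).
\end{equation}
The {\it flat twist} by $z\in V$ replaces $D_a$ by $D_a-z_a$. A {\it
theta vector of weight} $z$ is a nonzero $e\in\E$ with $D_ae=z_ae$ for
all $a$. Let $\varepsilon_1,\dots,\varepsilon_g$ generate the exterior
algebra $\wedge=\wedge^\bullet\C^g$ and let $\iota_a$ be the dual
contractions. We write $H^q(\E,z)$ for the cohomology of
$\E\otimes\wedge$ under
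\[d_z=\sum_a(D_a-z_a)\varepsilon_a,\]
and we put
\[S^q(\E)=\{z\in V\mid H^q(\E,z)\ne0\},\qquad S(\E)=\bigcup_qS^q(\E).\]
Thus $S^0(\E)$ is the set of weights of theta vectors, and $S(\E)$ is an
analogue of the joint spectrum of J. Taylor \cite{Ta}. By (\ref{cov}) we
have $U_md_z=d_{z+m}U_m$, so these sets are $\Gamma$-invariant.

Choose a Hermitian metric on $\E$, that is, an identification
$\E=A^\nu p$ with a self-adjoint projection $p\in M_\nu(A)$. Let $\E_s$
be the completion for the norm whose square is
$\sum(1+|m|^2)^s|c_m|^2$, and write $\|\cdot\|$ for the norm of $\E_0$.
The $U_m$ are unitary on $\E_0$. The operator $D_a$ differs from
$e\mapsto\delta_a(e)p$ by an $A$-linear map, which is bounded on each
$\E_s$. Hence $d_z+d_z^*$ agrees, up to terms of order zero, with a
direct summand of the flat Dirac operator, whose square is $|m|^2$. It
is therefore elliptic, and Hodge theory applies to
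$\Delta_z=(d_z+d_z^*)^2$, see \cite[Section 2]{MR}. Namely, $\Delta_z$
has discrete spectrum, its eigenvectors lie in $\E\otimes\wedge$, and
its kernel is finite dimensional and represents the cohomology. If
$\Pi_z$ is the harmonic projection and $G_z$ is the Green operator, then
$h_z=d_z^*G_z$ is bounded from $\E_s\otimes\wedge$ to
$\E_{s+1}\otimes\wedge$, and $d_zh_z+h_zd_z=1-\Pi_z$.

Fix $x\in V$ and write $h=h_x$, $\Pi=\Pi_x$ and $d_z=d_x+\eta$. For $z$
near $x$, the operators $1+h\eta$ and $1+\eta h$ are invertible on
$\E_0\otimes\wedge$. They are then invertible on every
$\E_s\otimes\wedge$, $s\ge0$, because $h$ gains a derivative. By the
homological perturbation lemma \cite{Cr},
$\partial(z)=\Pi\eta(1+h\eta)^{-1}$ is a differential on the finite
dimensional space $C^\bullet=\ker\Delta_x$, and
\begin{equation}\label{model}
j(z)=\Pi(1+\eta h)^{-1}:(\E\otimes\wedge,d_z)\lto(C^\bullet,\partial(z))
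\end{equation}
is a homotopy equivalence, with homotopy inverse $(1+h\eta)^{-1}$ and
homotopy $(1+h\eta)^{-1}h$. All these maps are holomorphic in $z$.

It follows that each $S^q(\E)$ is an analytic subset of $V$. Moreover,
on any complex linear subspace of $V$, the complex of holomorphic
$\E\otimes\wedge$-valued functions has coherent cohomology sheaves
$\cH^q$. On the dense open set where the rank of $\partial(z)$ is
locally constant, $\cH^q$ is a vector bundle with fibers $H^q(\E,z)$.
For $q=0$ this is a bundle of joint eigenvectors as in \cite{CD}.

We next show that
\begin{equation}\label{nonempty}
S(\E)=\emptyset\quad\text{implies}\quad\E=0.
\end{equation}
Suppose that $S(\E)$ is empty. Then $h_z$ is smooth in $z$ and
$h_{z+m}=U_mh_zU_m^{-1}$. Hence $h_z$ and each of its derivatives are
bounded on $\E_0\otimes\wedge$, uniformly in $z$. Consider
$\bd=\bar\partial+d_z$ on the smooth $(0,\bullet)$-forms on $V$ with
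values in $\E\otimes\wedge$, where the $d\bar z_a$ anticommute with the
$\varepsilon_b$ and $\iota_b$. We have $\bd h_z+h_z\bd=1+\kappa$. Here
$\kappa$ acts pointwise on $V$, commutes with $\bd$, and is nilpotent
because it raises the degree in $d\bar z$. Thus $k=h_z(1+\kappa)^{-1}$
satisfies $\bd k+k\bd=1$, and $k$ is bounded with all its derivatives.

For a form $\alpha$ of Schwartz class with respect to $\|\cdot\|$, let
$I(\alpha)\in\E_0$ be the integral over $V$ of the coefficient of
$d\bar z_1\cdots d\bar z_g$ in $\varepsilon$-degree zero. Only
$\bar\partial$ contributes to $\bd k\alpha$ in that degree, so
$I(\bd k\alpha)=0$ by Stokes' theorem. Therefore
\begin{equation}\label{stokes}
\|I(\alpha)\|=\|I(k\bd\alpha)\|\le C\int_V\|\bd\alpha\|.
\end{equation}

We test (\ref{stokes}) on truncated Gaussian forms, modelled on those of
\cite{MQ}. Put $\beta=\sum d\bar z_a\iota_a$, $w=\sum\bar z_aD_a$ and
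$D=\sum D_a\varepsilon_a$. For $e\in\E$ and $0<t\le1$, let
\[\alpha_l=\exp\bigl(t(\beta-|z|^2)\bigr)\frac{(tw)^l}{l!}\,
e\,\varepsilon_1\cdots\varepsilon_g,\qquad \alpha_{-1}=0.\]
The operator $\beta-|z|^2+w$ is the anticommutator of $\bd$ with
$\sum\bar z_a\iota_a$, so it commutes with $\bd$. Also
$e\,\varepsilon_1\cdots\varepsilon_g$ is closed. If the $D_a$ were
scalars, $\sum_l\alpha_l$ would thus converge to a closed form, and its
homogeneous parts in the $D_a$ would give
\[(\bd-D)\alpha_l+D\alpha_{l-1}=0.\]
This identity is polynomial in the $D_a$, so it holds for commuting
operators. For $\alpha=\alpha_0+\dots+\alpha_l$ we get
$\bd\alpha=D\alpha_l$, and
\[\int_V\|\bd\alpha\|\le C'\int_Vt^l|z|^l\exp(-t|z|^2)=C''t^{l/2-g}.\]
On the other hand $I(\alpha)=\pm\pi^ge$, since a nonconstant monomial in
$\bar z$ has Gaussian integral zero. Taking $l=2g+1$ and letting $t\to0$
in (\ref{stokes}), we find $e=0$. This proves (\ref{nonempty}).

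\section{Riemann conditions on noncommutative complex tori}

Our aim here is to extract the Riemann conditions from an arbitrary
holomorphic bundle. We then construct bundles in the converse direction
and compare their curvature with that of a general bundle.

Let $Y=V_Y/\Gamma_Y$ be a nonzero complex subtorus of $X$. A {\it
Riemann form} on $Y$ will mean a positive definite Hermitian form $H$ on
$V_Y$, linear in the first variable, such that $\theta-\im H$ is
rational on $\Gamma_Y$. For $\theta=0$ this is the classical notion, up
to a rational factor.

Suppose that $S^q(\E)$ contains a translate of $V_Y$. After a flat twist
it contains $V_Y$, and the sheaf $\cH^q$ on $V_Y$ has rank $r>0$. We
adapt to its determinant the classical treatment of theta functions, as
in \cite{We}. The sheaf $(\wedge^r\cH^q)^{\vee\vee}$ is reflexive of
rank one, so it is a line bundle. Since $V_Y$ is a vector space, it has
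a nowhere vanishing holomorphic section $\sigma$. For $m\in\Gamma_Y$,
the formula $(U_ms)(z)=U_m(s(z-m))$ lifts the translation by $m$ to
$\cH^q$. By (\ref{alg}), the induced maps on the determinant satisfy
\begin{equation}\label{comm}
U_mU_n=e^{2\pi ir\theta(m,n)}U_nU_m.
\end{equation}
These maps form an action up to scalars of modulus one, so a partition
of unity gives an invariant smooth metric $|\cdot|$ on the determinant.

Write $U_m\sigma=e_m\sigma$, where $e_m$ is an entire function without
zeros. Then $|\sigma(z-m)|=|e_m(z)||\sigma(z)|$, and so the Levi form of
$\log|\sigma|^2$ is periodic. Let $\pi rH$ be its mean value. This
Hermitian form does not depend on $\sigma$ or on the invariant metric.
By the $\partial\bar\partial$-lemma on $Y$, the function
$\log|\sigma|^2-\pi rH(z,z)$ is the sum of a periodic function and a
pluriharmonic one. We absorb the first into the metric and the second
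into $\sigma$. Then
\[|\sigma(z)|^2=e^{\pi rH(z,z)},\qquad e_m(z)=c_me^{-\pi rH(z,m)}\]
for some constants $c_m\neq0$, because a holomorphic function is
determined by its modulus up to a constant. Now
\[U_mU_n\sigma=e_n(z-m)e_m(z)\sigma
=c_mc_ne^{-\pi rH(z,m+n)}e^{\pi rH(m,n)}\sigma.\]
Exchanging $m$ and $n$ and comparing with (\ref{comm}), we obtain
\begin{equation}\label{first}
r\bigl(\theta(m,n)-\im H(m,n)\bigr)\in\mathbb{Z},\qquad m,n\in\Gamma_Y.
\end{equation}
This is the first Riemann condition. It corresponds to the familiar fact
that a gerbe carrying a twisted sheaf of positive rank is torsion.

We now show that $H$ is positive definite when $q=0$. The sheaf $\cH^0$
is torsion free, hence locally free outside an analytic set of
codimension at least two. Outside that set, $\sigma$ defines a
holomorphic function $\widehat\sigma$ with values in the Hilbert space
$\wedge^r\E_0$. It extends to $V_Y$ by Hartogs' theorem. Since the $U_m$
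are unitary, the continuous function $\|\widehat\sigma\|/|\sigma|$ is
periodic, and so
\[\|\widehat\sigma(z)\|\le Ce^{\pi rH(z,z)/2}.\]
Suppose that $H(v,v)\le0$ for some $v\ne0$. Then
$t\mapsto e^{-\pi rtH(v,z)}\widehat\sigma(z+tv)$ is a bounded entire
function, and it is constant by Liouville's theorem. Take $z$ in the
open set where $\cH^0$ is a vector bundle with fibers $H^0(\E,z)$. There
$\widehat\sigma(z)$ spans $\wedge^rH^0(\E,z)$, and we get
$H^0(\E,z+tv)=H^0(\E,z)$ for small $t$. This is impossible, because a
theta vector has only one weight. Hence
\begin{equation}\label{second}
H>0,
\end{equation}
which is the second Riemann condition.

For the converse we use a construction which will also serve for curves
in Section 4. It rests on the relation between frames and projective
modules, known for Heisenberg modules from \cite{Ri} and \cite{Lu}. Let
$f:Z\to X$ be a holomorphic map from a compact Hermitian manifold, and
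let $\widetilde Z=Z\times_XV$. We write $x\mapsto x+m$ for the action of
$\Gamma$ on $\widetilde Z$ and $z(x)$ for the projection to $V$. Let
$\cM$ be a Hermitian holomorphic vector bundle on $\widetilde Z$, and
let $B$ be its Hilbert space of square integrable holomorphic sections.
We make the following assumptions.
\begin{itemize}
\item[(i)] There are holomorphic isometries $\cM_{x+m}\to\cM_x$ such
that the induced operators $\tau_m$ on sections satisfy
$\tau_n\tau_m=e^{\pi i\theta(m,n)}\tau_{m+n}$.
\item[(ii)] The sections in $B$ generate $\cM$, and the reproducing
kernel of $B$ has pointwise norm at most $Ce^{-c|z(x)-z(y)|}$ for some
$c>0$.
\end{itemize}
Let $U_m$ be the transpose of $\tau_m$ on the dual space $B^*$. These
unitaries satisfy the product rule in (\ref{alg}). A unit covector
$\ell\in\cM_x^*$ gives a nonzero functional $\ev_\ell\in B^*$, and
$U_m\ev_\ell$ is a functional of the same kind at $x+m$.

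Cut a relatively compact fundamental domain in $\widetilde Z$ into
finitely many pieces of diameter at most $\epsilon$, and choose a point
$x_i$ in each. By Cauchy's estimates, the suprema of $|\nabla s|^2$ over
the translates of a fixed neighborhood of this domain have sum at most
$C\|s\|^2$ for $s\in B$. Hence
\[\|s\|^2\le C_1\sum_{m,i}|s(x_i+m)|^2+C_2\epsilon^2\|s\|^2,\]
where $C_2$ is independent of $\epsilon$. For small $\epsilon$ the last
term can be absorbed. Repeating each point once for each element of an
orthonormal basis of covectors, we get functionals $v_i=\ev_{\ell_i}$ at
points $x_1,\dots,x_\nu$ such that
\begin{equation}\label{frame}
\|s\|^2\le C\sum_{m,i}|(U_mv_i)(s)|^2,\qquad s\in B.
\end{equation}

Define $T:A^\nu\to B^*$ by $T(u)=\sum u_iv_i$, and let $\E=T(A^\nu)$. By
(ii), the products $\langle U_mv_i,v_j\rangle$ decrease rapidly in $m$.
Thus $T$ extends boundedly to $\ell^2(\Gamma)^\nu$, and $T^*T$ is right
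multiplication by a matrix $G\in M_\nu(A)$. By (\ref{frame}) the
extension is onto, so the nonzero spectrum of $G$ is bounded away from
zero. The support projection $p$ of $G$ therefore lies in $M_\nu(A)$, as
do the powers $G^{-1/2}$ and $G^{-1}$ taken on this support. The map
$u\mapsto T(uG^{-1/2})$ is an isometric isomorphism of $A^\nu p$ onto
$\E$. Hence $\E$ is finitely generated and projective, with $\E_0=B^*$.
It contains every $\ev_\ell$, since $T^*\ev_\ell\in A^\nu$ by (ii) and
$\ev_\ell=T((T^*\ev_\ell)G^{-1})$.

For $e=\sum u_iv_i$, put
\[D_ae=\sum_i\bigl(\delta_au_i+z_a(x_i)u_i\bigr)v_i.\]
If $s$ lies in the span of the reproducing kernels, which is dense in
$B$, then $z_as\in B$ by (ii), and $(D_ae)(s)=e(z_as)$. This shows that
$D_a$ is well defined and that $D_a\ev_\ell=z_a(x)\ev_\ell$ for
$\ell\in\cM_x^*$. The defining formula gives the Leibniz rule and
$[D_a,D_b]=0$. Thus $\E$ is a holomorphic bundle, and
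\begin{equation}\label{image}
f(Z)\subset S^0(\E)/\Gamma.
\end{equation}

Now let $H$ be a Riemann form on $X$ and put $N=\theta-\im H$. The
cocycle $e^{\pi iN}$ factors through a finite quotient of $\Gamma$. The
twisted regular representation of that quotient gives unitary matrices
with $\rho_n\rho_m=e^{\pi iN(m,n)}\rho_{m+n}$. Take $Z=X$, and let $\cM$
be the trivial bundle on $V$ whose fiber is this representation, with
the weight $e^{-\pi H(z,z)}$. The operators
\[(\tau_ms)(z)=e^{-\pi H(z,m)-\pi H(m,m)/2}\rho_ms(z+m)\]
satisfy (i). The space $B$ is a Fock space, and the norm of its kernel
is a constant multiple of $e^{-\pi H(x-y,x-y)/2}$, so (ii) holds. The
resulting bundle $\E_H$ has theta vectors of every weight. It is a
Heisenberg module in the Bargmann realization. Together with
(\ref{first}) and (\ref{second}), this proves our first result.

\begin{result}{A}
A noncommutative complex torus carries a holomorphic bundle with theta
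vectors of every weight if and only if $X$ has a Riemann form. More
precisely, every holomorphic bundle with $r>0$ independent theta vectors
of generic weight determines a positive definite Hermitian form $H$ such
that $r(\theta-\im H)$ is integral on $\Gamma$.
\end{result}

On a commutative torus, the tensor powers of a positive line bundle have
arbitrarily large curvature. Bundles over $A$ have no tensor powers, and
we now determine how positive they can be. We say that a Hermitian
holomorphic bundle has {\it curvature at least} $\lambda>0$ if
\begin{equation}\label{nakano}
\sum_{a,b}\langle[D_a,D_b^*]e_b,e_a\rangle\ge\lambda\sum_a\|e_a\|^2
\qquad\text{for all }e_1,\dots,e_g\in\E.
\end{equation}
This is positivity in the sense of Nakano, and the curvature need not be
constant. Suppose that $\E\ne0$ satisfies (\ref{nakano}). From
\[\Delta_z=\sum_a(D_a-z_a)^*(D_a-z_a)
+\sum_{a,b}[D_a,D_b^*]\varepsilon_a\iota_b\]
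we get $\Delta_z\ge q\lambda$ in degree $q$. Thus the complex
$C^\bullet$ in (\ref{model}) is concentrated in degree zero, and $\cH^0$
is a vector bundle on all of $V$. Its rank $r$ is positive by
(\ref{nonempty}).

We compute the form $H$ of (A) from the metric induced by $\E_0$, as one
computes the curvature of a Nahm transform \cite{DK}. Let
$s_1,\dots,s_r$ be a local holomorphic frame of $\cH^0$ which is
orthonormal at $z$. At this point, for $v\in V$,
\begin{equation}\label{levi}
\partial_v\bar\partial_v\log\|s_1\wedge\dots\wedge s_r\|^2
=\sum_j\|(1-\Pi_z)\partial_vs_j\|^2.
\end{equation}
Differentiating $d_zs_j=0$ gives
$d_z\partial_vs_j=\sum_av_as_j\varepsilon_a$, which has norm $|v|$.
Every nonzero eigenvalue of $\Delta_z$ in degree zero also occurs in
degree one, so $\lambda\|(1-\Pi_z)e\|^2\le\|d_ze\|^2$ for $e\in\E$.
Hence (\ref{levi}) is at most $r|v|^2/\lambda$. Taking mean values, we
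find
\begin{equation}\label{bound}
H(v,v)\le\frac{|v|^2}{\pi\lambda},\qquad v\in V.
\end{equation}

Conversely, let $H$ be a Riemann form satisfying (\ref{bound}). After a
unitary change of coordinates, $H(z,z)=\sum\mu_a|z_a|^2$. The elements
of $\E_H$ are rapidly convergent sums of coherent states. On them $D_a$,
the transpose of multiplication by $z_a$, acts as an annihilation
operator. Thus $[D_a,D_a^*]=(\pi\mu_a)^{-1}\ge\lambda$ and
$[D_a,D_b^*]=0$ for $a\neq b$, and (\ref{nakano}) holds.

It remains to see when the Riemann forms accumulate at zero. Identify
$\NS(X)\otimes\Q$ with the Hermitian forms whose imaginary part is
rational. Suppose that Riemann forms $H_k$ tend to zero. Then $H_1-H_k$
lies in $\NS(X)\otimes\Q$ and is positive for large $k$, so $X$ is an
abelian variety. Also $H_1=\lim(H_1-H_k)$ lies in $\NS(X)\otimes\R$.
Conversely, suppose that $X$ is an abelian variety and that
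$\theta-\im H_0$ is rational for some $H_0\in\NS(X)\otimes\R$. The coset
$H_0+\NS(X)\otimes\Q$ is dense in $\NS(X)\otimes\R$, where the positive
forms make up a nonempty open cone. So this coset contains arbitrarily
small Riemann forms. We arrive at the following conclusion.

\begin{result}{B}
A nonzero holomorphic bundle of curvature at least $\lambda$ exists if
and only if $X$ has a Riemann form satisfying {\rm(\ref{bound})}. Such
bundles exist for all $\lambda>0$ if and only if $X$ is an abelian
variety and $\theta\in H^2(X,\Q)+\NS(X)\otimes\R$.
\end{result}

For rational $\theta$, the condition in (A) and the last condition in
(B) both say that $X$ is an abelian variety. In general they differ. For
example, if $X$ is not algebraic and $\theta=\im H$ with $H>0$, then
positive bundles exist, but the constants $\lambda$ in (\ref{nakano})
are bounded.

\section{Holomorphic bundles on generic noncommutative complex tori}

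In this section we allow the weights to fill a proper subset of $V$. We
first decide when a bundle can have infinitely many weights modulo
$\Gamma$. Then we classify the bundles on a generic torus and apply the
result to meromorphic functions.

Suppose that $X$ contains a compact complex curve, and let $f:Z\to X$ be
the normalization of one of its components. On the trivial Hermitian
line bundle over $V$, the operators
\[(\tau_ms)(z)=e^{\pi i\theta(m,z)}s(z+m)\]
satisfy the relation in (i) and preserve the unitary connection
$d+\pi i\theta(z,dz)$. The pull-back $F$ of this bundle to
$\widetilde Z$ is holomorphic, because a Riemann surface has no
$(0,2)$-forms. Let $L$ be the pull-back of a positive line bundle on
$Z$, and put $\cM=L^k\otimes F$.

We use the following result of X. Ma and G. Marinescu
\cite[Theorem 0.1 and Section 3]{MM}. Let a complete Hermitian manifold
and Hermitian holomorphic bundles $L$ and $F$ on it have bounded
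geometry, with $L$ a uniformly positive line bundle. Then, for large
$k$, the bundle $L^k\otimes F$ is generated by its square integrable
holomorphic sections, and their reproducing kernel decays exponentially
with the distance. This applies to the components of $\widetilde Z$,
which are permuted transitively by $\Gamma$, since all the curvatures
descend to $Z$. The kernel vanishes between different components, and
$z(x)$ is Lipschitz on each component. Hence (ii) holds. By
(\ref{image}) we obtain, for every $\theta$, a holomorphic bundle with
theta vectors of all weights lying over the curve. It is a
noncommutative counterpart of the Picard bundles, cf. \cite{Mu}.

Suppose next that a nonzero subtorus $Y$ has a Riemann form. Let $A_Y$
be the subalgebra of series supported on $\Gamma_Y$. By (A), there is a
holomorphic bundle $\E'$ over $A_Y$ with theta vectors of every weight
in $V_Y$. Let $D_a'$ be its operator belonging to the linear function
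$z_a|_{V_Y}$. Then $A\otimes_{A_Y}\E'$ is a holomorphic bundle for
$D_a=\delta_a\otimes1+1\otimes D_a'$, as in \cite{MR} when $\dim Y=1$.
The map $e\mapsto1\otimes e$ is injective, because $A_Y$ is a direct
summand of the $A_Y$-bimodule $A$, and it preserves weights.

These two constructions account for all cases. By a theorem of K. Ueno
\cite[Theorem 10.9]{Ue}, an irreducible analytic subset of a complex
torus is invariant under a subtorus such that the quotient is a
projective variety. In particular, an analytic subset of $X$ of positive
dimension contains a curve or a translate of a nonzero subtorus. An
infinite analytic subset of $X$ has positive dimension. Applying this to
$S^0(\E)/\Gamma$ and using (\ref{first}) and (\ref{second}), we obtain
the following statement.

\begin{result}{C}
There is a holomorphic bundle whose theta vectors have infinitely many
weights modulo $\Gamma$ if and only if $X$ contains a curve or a nonzero
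subtorus with a Riemann form.
\end{result}

We call $(X,\theta)$ {\it generic} if $X$ contains no curve and
\begin{equation}\label{generic}
\theta|_Y\notin H^2(Y,\Q)+H^{1,1}(Y,\R)
\quad\text{for every nonzero subtorus }Y\subset X.
\end{equation}
If $X$ contains no curve, its nonzero subtori are countable in number
and have dimension at least two. So (\ref{generic}) then holds for all
$\theta$ outside a countable union of proper affine subspaces. For a
generic pair, Ueno's theorem and (\ref{first}) show that $S(\E)/\Gamma$
is finite for every holomorphic bundle $\E$.

Let $M$ be a finite dimensional vector space with commuting
endomorphisms $D_a$. Then $A\otimes M$ is a holomorphic bundle for the
operators $\delta_a\otimes1+1\otimes D_a$. We call such bundles {\it
flat}. We shall show, for any $(X,\theta)$, that $\E$ is flat whenever
$S(\E)/\Gamma$ is finite.

The first step is to split off the generalized eigenspace at a point
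$x\in S(\E)$, which we may take to be $0$. Let $R=\C[z_1,\dots,z_g]$ act
on $\E$ through the $D_a$, and let $\cO$ be the ring of holomorphic
germs at $0$. The complex $(C^\bullet\otimes\cO,\partial(z))$ consists
of free modules in degrees $0,\dots,g$. Its cohomology has finite
length, since $0$ is isolated in $S(\E)$. As $\cO$ has depth $g$, the
acyclicity lemma \cite[Lemme 1.8]{PSz} shows that this complex is exact
except in degree $g$. It is thus an $R$-flat resolution of a finite
dimensional module $M_x$. The Koszul complex $(\E[z]\otimes\wedge,d_z)$
is a free resolution of the $R$-module $\E$. Hence the chain map $j(z)$
induces an $R$-linear map
\[P_x:\E\lto M_x.\]
It involves only a finite jet of $j(z)$, so it is bounded for
$\|\cdot\|$.

Since $j(0)$ is a quasi-isomorphism, $P_x$ induces isomorphisms on all
groups $\operatorname{Tor}^R_i(\,\cdot\,,\C)$. By Nakayama's lemma $P_x$
is onto, and so its kernel $\E'$ has an acyclic Koszul complex at $0$.
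The same complex computes $\operatorname{Ext}_R^*(\C,\E')$. Therefore
$\operatorname{Ext}_R^*(M_x,\E')=0$, and $\E=M_x\oplus\E'$ as
$R$-modules. As $\E'$ has no eigenvector of weight $x$, the summand
$M_x$ is the whole generalized eigenspace of $\E$ at $x$. Its inclusion
into $\E$ induces an isomorphism on the cohomology of $d_x$.

Now let $x$ run over representatives of $S(\E)/\Gamma$, and put
$M=\bigoplus M_x$ and $P=\bigoplus P_x$. Define
\[\Psi:A\otimes M\lto\E,\quad\Psi(u\otimes v)=uv,\qquad
\Phi(e)=\sum_{m\in\Gamma}U_m\otimes P(U_{-m}e).\]
By (\ref{cov}), for every $k\ge0$,
\begin{equation}\label{decay}
(D_a+m_a)^kP(U_{-m}e)=P(U_{-m}D_a^ke).
\end{equation}
The right side has norm at most $C\|D_a^ke\|$. For large $|m|$, choose
$a$ with $|m_a|\ge|m|/\sqrt g$. Then $D_a+m_a$ has an inverse of norm
$O(|m|^{-1})$ on $M$. So the coefficients of $\Phi(e)$ decrease rapidly,
and $\Phi:\E\to A\otimes M$ is continuous. It commutes with the $U_n$ by
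(\ref{alg}) and with the $D_a$ by (\ref{decay}). Thus $\Phi$ and $\Psi$
are maps of holomorphic bundles.

For $v\in M_x$, the vector $U_{-m}v$ is a generalized eigenvector of
weight $x-m$, and $P$ annihilates it unless $m=0$. Hence $\Phi\Psi=1$,
and
\[\E\cong(A\otimes M)\oplus\ker\Phi\]
as holomorphic bundles. At each chosen point $x$, all the cohomology of
$\E$ comes from $M_x$, which lies in the first summand. It follows that
$S(\ker\Phi)$ is empty, and $\ker\Phi=0$ by (\ref{nonempty}). So $\E$ is
flat.

We may choose all the representatives $x$ in one fixed fundamental
domain. A holomorphic map $A\otimes M\to A\otimes M'$ is determined by
its components $M\to U_m\otimes M'$. They are $R$-linear, and they
vanish for $m\ne0$ because the weights differ. This determines the
morphisms and completes the classification.

\begin{result}{D}
If $(X,\theta)$ is generic, every holomorphic bundle is flat, and the
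category of holomorphic bundles is equivalent to the category of
coherent sheaves with finite support on $X$. In particular, a finitely
generated projective module then has a holomorphic structure if and only
if it is free.
\end{result}

A flat bundle has finitely many weights modulo $\Gamma$. So (C) and (D)
give a dichotomy for every complex structure. If $X$ contains a curve,
there are non-flat holomorphic bundles for all $\theta$. If it does not,
then for almost all $\theta$ there are none.

Finally, we turn to the conjecture in \cite{MR}. A {\it meromorphic
function} is defined there as a formal quotient $u^{-1}v$, where
$u,v\in A$, the element $u$ is neither a left nor a right zero divisor,
and
\[\delta_au=f_au,\qquad\delta_av=f_av\]
for some $f_1,\dots,f_g\in A$. Consider the operators $D_a=\delta_a-f_a$
on $A$, regarded as a right module. The commutator $[D_a,D_b]$ is left
multiplication by an element of $A$. It annihilates $u$, so it is zero.
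Thus $A$ becomes a holomorphic bundle over the opposite algebra
$A_{-\theta}$, and $u$ and $v$ lie in its zeroth cohomology at $z=0$.

If $(X,\theta)$ is generic, so is $(X,-\theta)$. By (D) this bundle is
flat, and the trace on $A$ shows that $\dim M=1$. A flat bundle of rank
one has at most one independent theta vector of a given weight, by
(\ref{alg}). Hence $v\in\C u$. We conclude that {\it every meromorphic
function on a generic noncommutative complex torus is constant}.

For an explicit example, take Siegel's lattice in $\C^2$, with basis
\[(1,0),\quad(0,1),\quad(i\sqrt2,i\sqrt3),\quad(i\sqrt5,i\sqrt7).\]
A real 2-form $\alpha$ is of type $(1,1)$ exactly when
$\alpha\wedge dz_1\wedge dz_2=0$. In terms of its entries in this basis,
the condition reads
\begin{equation}\label{siegel}
(\sqrt{15}-\sqrt{14})\alpha_{12}+\alpha_{34}
+i\bigl(\sqrt5\,\alpha_{13}-\sqrt2\,\alpha_{14}
+\sqrt7\,\alpha_{23}-\sqrt3\,\alpha_{24}\bigr)=0.
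\end{equation}
There is no nonzero rational solution, so $X$ contains no curve. Suppose
that exactly one of the entries $\theta_{jk}$, $j<k$, is transcendental.
Then $\theta-N$ violates (\ref{siegel}) for every rational $N$, and
$(X,\theta)$ is generic. This proves the conjecture of Mathai and
Rosenberg.

\section{Mirror duality and the Riemann conditions}

We now translate (A) and (B) to a mirror symplectic torus. The
translation is linear algebra, in the framework of \cite{Gual},
\cite{Kap} and \cite{KK}.

Let $\Lambda\subset W$ be the lattice dual to $\Gamma$. We give
$V\oplus W$ the pairing $\langle(v,w),(v',w')\rangle=w(v')+w'(v)$, for
which $\Gamma\oplus\Lambda$ is even and unimodular. Put
\[\J_0(v,w)=(iv,-w\circ i),\qquad
e^\theta(v,w)=(v,w+\theta(v,\cdot)).\]
The generalized complex structure of the noncommutative torus is
$\J_\theta=e^\theta\J_0e^{-\theta}$. A {\it mirror} is a real torus
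$\mathbb{T}$, with a constant symplectic form $\omega$ and a constant
B-field $\xi$, together with an isometry
\[H_1(\mathbb{T},\mathbb{Z})\oplus H^1(\mathbb{T},\mathbb{Z})
\cong\Gamma\oplus\Lambda\]
which identifies $\J_\omega^\xi$ with $\J_\theta$. Here $\J_\omega^\xi$
is the B-field transform of the generalized complex structure of
$\omega$.

A mirror always exists. All orthogonal complex structures on $V\oplus W$
are conjugate, since each defines a Hermitian form of signature $(g,g)$.
Comparing with a symplectic one, we see that some maximal isotropic
subspace $K$ satisfies $K\cap\J_\theta K=0$. This condition is open, and
the rational maximal isotropic subspaces are dense, so we may take $K$
rational. The lattice in $K$ has an isotropic complement $K'$ in
$\Gamma\oplus\Lambda$. Put $\mathbb{T}=(K'\otimes\R)/K'$ and identify
$K$ with $H^1(\mathbb{T},\R)$. The block of $\J_\theta$ from $K$ to
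$K'\otimes\R$ is invertible, and by \cite{Gual} this means that
$\J_\theta$ has the form $\J_\omega^\xi$. The T-duality in half of the
directions, used in \cite{KK}, corresponds to a particular choice of
$K$.

Fix a mirror. Let $Z\subset\mathbb{T}$ be a subtorus with a constant
2-form $F$ of rational periods. Its generalized tangent space
\[\{(u,\zeta)\mid u\in TZ,\ \zeta|_{TZ}=F(u,\cdot)\}\]
is a rational maximal isotropic subspace, and every such subspace arises
from a unique pair $(Z,F)$. We call the pair a {\it linear A-brane} if
this subspace is invariant under $\J_\omega^\xi$. By \cite{Gual}, this
happens when $Z$ is Lagrangian and $F=\xi|_Z$, and otherwise exactly for
the coisotropic branes of \cite{KO}.

For an alternating form $\alpha$ on $V$, let
$\gr(\alpha)=\{(v,\alpha(v,\cdot))\mid v\in V\}$. It is invariant under
$\J_\theta$ if and only if $\alpha-\theta$ is of type $(1,1)$. In
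particular, $V\oplus W=\gr(\theta)\oplus W$ is a decomposition into
invariant subspaces. For $\theta=0$ the summands are mirror to a point
and to the trivial line bundle. Write $b=b'+b''$ in this decomposition,
and put
\[Q(b)=\langle\J_\theta b',b''\rangle.\]
We call a linear A-brane {\it positive} if $Q$ is positive definite on
its generalized tangent space.

Since $Q$ vanishes on $W$, the tangent space of a positive brane is
transversal to $W$. It is therefore $\gr(N)$ for a rational form $N$.
Its invariance says that $\theta-N=\im H$ for a Hermitian form $H$. For
$b=(v,N(v,\cdot))$ we have
\[\J_\theta b'=(iv,\theta(iv,\cdot)),\qquad b''=(0,-\im H(v,\cdot)),\]
and hence
\[Q(b)=-\im H(v,iv)=H(v,v).\]
Thus $H\mapsto\gr(\theta-\im H)$ is a bijection from the Riemann forms
on $X$ to the positive linear A-branes. Under it, $H\to0$ means that the
tangent spaces converge to $\gr(\theta)$. Combining this with (A) and
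(B), we reach the symplectic form of the Riemann conditions.

\begin{result}{E}
Every holomorphic bundle with theta vectors of all weights determines a
positive linear A-brane on the mirror torus, and such a bundle exists if
and only if such a brane exists. There are bundles of arbitrarily large
curvature if and only if $\gr(\theta)$ is a limit of generalized tangent
spaces of positive linear A-branes.
\end{result}

To compare with \cite{KK}, apply $e^{-\theta}$. It takes $\J_\theta$ to
$\J_0$ and $\gr(N)$ to $\gr(\gamma)$, where $\gamma=N-\theta$. Up to
sign conventions, $\gamma^{-1}$ is the curvature matrix of that paper.
When it has the block form assumed there, $\gr(\gamma)$ corresponds to
the irrational Lagrangian subspace found there on the mirror of the
commutative torus. Statement (E) needs neither this block form nor a
connection of constant curvature.

\section{Summary and Prospects}

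We have shown that the noncommutative Riemann conditions are forced by
any holomorphic bundle with theta vectors of every weight, and that
Riemann forms give the exact bound for the positivity of all holomorphic
bundles. The classical notion of an abelian variety thereby splits into
two, described by (A) and (B), and both can be read from the A-branes of
a mirror torus. Smaller families of theta vectors exist exactly when the
dual torus contains a curve or a subtorus with a Riemann form. On a
generic torus all holomorphic bundles are flat and all meromorphic
functions are constant.

Several questions are not settled here. When $X$ contains no curve and
(\ref{generic}) fails, we have not decided in general whether non-flat
bundles exist. This case includes the commutative tori without curves.
We have also not shown that the bundles in (B) form an ample sequence,
which would lead to a homogeneous coordinate algebra. Lastly, (E)
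concerns linear branes and is not an equivalence of categories. It would
be interesting to describe, within the categories of \cite{AB} and
\cite{ACHRW}, all the A-branes which correspond to holomorphic bundles.

\end{document}
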